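\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\capa}{cap}

\title{Mating polynomials with Hecke groups}
\author{Claude}
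\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a degree $d$ polynomial with connected Julia set can be mated with the Hecke group $\cH_{d+1}$ by an algebraic correspondence, provided that each of its irrationally indifferent fixed points has a Mother Hedgehog. The proviso is empty when there is no such fixed point, and it is known to hold for almost every rotation number and for locally connected Julia sets. Nothing is assumed about renormalization, critical recurrence, or cycles of higher period. This reduces the conjecture of Bullett and Freiberger to the existence of Mother Hedgehogs. We first construct small nice neighbourhoods of the landing point of a fixed ray. We then use them to open the ray up into a parabolic basin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bullett and Penrose \cite{BP} found algebraic correspondences that act as a quadratic polynomial on one part of the sphere and as the modular group on another. Bullett and Freiberger \cite{BF} conjectured that every degree $d$ polynomial with connected Julia set can be mated in this way with the Hecke group $\cH_{d+1}$. Bullett, Lomonaco, Lyubich and Mukherjee \cite{BLLM} proved the analogous statement for rational maps with a completely invariant, simply connected parabolic basin. To return to polynomials, one has to turn the basin of infinity into a parabolic basin without changing the dynamics on the filled Julia set. In general no quasiconformal map does this.

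Ha\"issinsky \cite{Ha} made this change by David surgery, at a repelling fixed point outside the postcritical set. In degree two, a large class of polynomials was treated in \cite{BH}. The whole quadratic conjecture follows from \cite{BL} and the theorem of Petersen and Roesch \cite{PR}, which uses \cite{DL} on the main cardioid. In arbitrary degree, Luo, Lyubich and Mukherjee \cite{LLM} used puzzles and rigidity to mate the polynomials that are either geometrically finite, or finitely renormalizable with all cycles repelling. Their theorem also covers other genus zero groups.

In this paper we prove the conjecture, in every degree, under a hypothesis that concerns only the irrationally indifferent \emph{fixed} points. The proof does not use rigidity. We stretch the conformal structure more and more along a fixed external ray and its preimages, and show directly that the straightening maps converge to a homeomorphism. The difficulty is that critical orbits may return arbitrarily close to the landing point $\beta$ of the ray, so that its neighbourhoods pull back with unbounded degree. The point $\beta$ may also be parabolic. We deal with both problems by an induction on Dirichlet integrals.

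\subsection{Statement of the main result}

The Hecke group $\cH_{d+1}$ acts on $\D$ and is generated by the rotation $\rho$ of order $d+1$ of a regular ideal $(d+1)$-gon and the half-turn $\sigma$ about the midpoint of a side. For a polynomial $Q$, the correspondence $Cov_0^Q$ sends $z$ to the roots $w$ of $(Q(z)-Q(w))/(z-w)$. We write $K(P)$ and $J(P)$ for the filled Julia set and the Julia set of $P$.

\begin{definition}\label{mating_def}
A $d:d$ holomorphic correspondence $\F$ on $\widehat\C$ is a \emph{mating} of a degree $d$ polynomial $P$ with $\cH_{d+1}$ if the following hold.
\begin{enumerate}
\item The sphere is the disjoint union of a continuum $\cK$ and a simply connected domain $\Omega$, both completely invariant.
\item The set $\cK$ is a one-point union of a backward invariant set $\cK_-$ and a forward invariant set $\cK_+$, and $\F|_{\cK_-}$ and $\F^{-1}|_{\cK_+}$ are conformally conjugate.
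\item The branch $\cK_-\to\cK_-$ of $\F$ is conjugate to $P|_{K(P)}$ by a homeomorphism that is conformal on the interior.
\item A conformal map $\Omega\to\D$ conjugates the branches of $\F$ to $\sigma\rho^j$, $1\le j\le d$.
\end{enumerate}
\end{definition}

A compact set is \emph{full} if its complement is connected. Its \emph{hull} is its union with its bounded complementary components. The next notion goes back to Childers \cite{Chi}. We use it in the form that Dudko and Lyubich established for quadratic polynomials \cite[Theorem~1.2 and \S1.2]{DL}.

\begin{definition}\label{hedgehog_def}
A \emph{Mother Hedgehog} of an irrationally indifferent fixed point $\alpha$ is a full continuum $H\ni\alpha$ with $P(H)=H$ that contains a critical point, contains no periodic point other than $\alpha$, and lies in a closed Jordan disc on which $P$ is injective.
\end{definition}

\begin{mainthm}
Let $P$ be a polynomial of degree $d\ge2$ with connected Julia set. Suppose that every irrationally indifferent fixed point of $P$ has a Mother Hedgehog. Then there are a conformal involution $J$ and a polynomial $Q$ of degree $d+1$ such that $J\circ Cov_0^Q$ is a mating of $P$ with $\cH_{d+1}$.
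\end{mainthm}

\begin{corollary}\label{cases_cor}
The Bullett--Freiberger conjecture holds for $P$ in each of the following cases.
\begin{enumerate}[(a)]
\item No fixed point of $P$ is irrationally indifferent.
\item The rotation number $[a_1,a_2,\dots]$ of each irrationally indifferent fixed point satisfies $\log a_n=O(\sqrt n)$, a condition of full measure.
\item The Julia set is locally connected.
\end{enumerate}
\end{corollary}

Indeed, in (b) and (c) each such fixed point has a Siegel disc bounded by a Jordan curve through a critical point. For (b) this is due to Zhang \cite{Z1,Z2}, and for (c) see \cite[\S18]{Mil}. The closed Siegel disc is then a Mother Hedgehog.

Case (a) already contains both classes of polynomials in \cite{LLM}. It also allows infinitely many renormalizations of any combinatorics, and Cremer or Siegel cycles of period at least two.

We do not prove the conjecture in full. What remains are the polynomials of degree at least three with an irrationally indifferent fixed point that has no Mother Hedgehog in the above sense. Mother Hedgehogs are expected always to exist; compare \cite[Conjecture~II]{DLZ}.

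The Main Theorem follows from \cite{BLLM} and the next statement, which extends the dynamical part of \cite{PR} to higher degree.

\begin{theorem}\label{parabolic_thm}
Let $P$ be as in the Main Theorem. There is a degree $d$ rational map $R$ with a completely invariant, simply connected immediate basin $\A(R)$ of a parabolic fixed point of multiplier $1$, and a homeomorphism $\Phi$ of $\widehat\C$ that conjugates $P$ on $K(P)$ to $R$ on $\widehat\C\setminus\A(R)$ and is conformal on the interior of $K(P)$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{cluster_sec} attaches an invariant continuum to $\beta$ and shows that it is a point. This is the only place where the hypothesis is used. Section~\ref{nest_sec} builds a nest of neighbourhoods of $\beta$ and finds pullbacks of bounded degree. Section~\ref{stretch_sec} proves that the stretching converges. In Section~\ref{final_sec} we insert the parabolic basin and pass to correspondences.

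\section{The cluster of a fixed ray}\label{cluster_sec}

From now on $P$ has degree $d\ge 2$ and connected Julia set. Let $\A$ be its basin of infinity, and let $\psi:\D\to\A$ be conformal with $\psi(z^d)=P(\psi(z))$. The fixed ray $\psi((0,1))$ lands at a fixed point $\beta$, which is repelling or has multiplier $1$. Put
$$S=P^{-1}(\beta)\setminus\{\beta\}.$$
This is a nonempty finite set of strictly preperiodic points of $J(P)$.

For small $r>0$, let $D_r$ be the disc of radius $r$ about $\beta$, and let $S_r$ be the union of the components of $P^{-1}(D_r)$ that meet $S$. Put $E(r)=\bigcup_{n\ge0}P^{-n}(S_r)$, and let $U_r$ be the component of $D_r\cup E(r)$ containing $\beta$. The \emph{cluster} of $\beta$ is the continuum
$$Z=\bigcap_{r>0}\overline{U_r}.$$
For a suitable constant $C$, both $P(U_r)$ and the component of $P^{-1}(U_r)$ containing $\beta$ lie in $U_{Cr}$. Hence $P(Z)=Z$. This section is devoted to the following result.

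\begin{theorem}\label{cluster_thm}
If every irrationally indifferent fixed point of $P$ has a Mother Hedgehog, then $Z=\{\beta\}$.
\end{theorem}

\subsection{Barriers}

A \emph{barrier} is a closed set $\Gamma\subset\C$ with $\beta\notin\Gamma$ such that the closure of $\bigcup_{n\ge0}P^n(\Gamma)$ misses $S$. Preimages and finite unions of barriers are barriers. A barrier misses $U_r$ for small $r$, so $Z$ lies in the closure of a single component of its complement.

The orbit of a closed disc in the Fatou set can accumulate on $J(P)$ only at a parabolic cycle. Such a disc is therefore a barrier, and $Z\subset J(P)$. Consequently, \emph{a Fatou component that meets the hull of $Z$ has its boundary in $Z$}.

\subsection{Joining a Mother Hedgehog to infinity}

We look for a chain of preimages of a Mother Hedgehog that lands at a repelling periodic point, although we know nothing about the other critical orbits. The proof combines Lyubich's count of inverse branches \cite{Lyu}, a standard count of words with forbidden subwords (cf.\ \cite{Mi}), and the closing argument of Przytycki and Zdunik \cite{PZ}.

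We use the following fact \cite[\S11.2]{PU}. If an ergodic invariant measure of a polynomial has positive Lyapunov exponent, then for almost every backward orbit $(x_{-n})$ there is a disc about $x_0$ on which all inverse branches along the orbit are defined, and their images shrink to points.

\begin{lemma}\label{join_lem}
Every Mother Hedgehog $H$ lies in a connected unbounded barrier $\Gamma$ such that $\overline{\Gamma\setminus H}\cap H$ is a finite set of non-periodic points.
\end{lemma}

\begin{proof}
\emph{Step 1: a tree of continua.} Let $H'$ be the set of all roots $z$ of $(P(z)-P(x))/(z-x)$ with $x\in H$. Then $P^{-1}(H)=H\cup H'$, and $H\cap H'$ is the set of critical points in $H$. By continuity of roots, each component of $H'$ maps onto $H$. Put $H''=H'\cup P^{-1}(H')$. Since $H\cup H''=P^{-2}(H)$ is full and $H\cap H''$ is finite, $H''$ is full. No critical point in $H$ is periodic, so every orbit visits $H''$ finitely often. Hence, for some $m$, the full set $P^{-m}(H'')$ misses all critical orbits.

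Let $Y_0$ be the component of $H'$ through a critical point $c\in H$, and put $z_0=(P|_H)^{-m}(c)$. Let $Y_1$ be the component of $P^{-m}(Y_0)$ through $z_0$. As $P^{m+1}(Y_1)=H\ni c$, some component $Y_2$ of $P^{-m-1}(Y_0)$ meets $Y_1$. The hull of the continuum $T=Y_1\cup Y_2$ misses the critical orbits. In particular, the preimages of $z_0$ in $H$ and in $Y_0$ are distinct. Since $P^{m+1}(T)=H\cup Y_0$, the set $T$ contains two distinct preimages $z_1,z_2$ of $z_0$ under $F=P^{m+2}$.

For a word $w$ of length $|w|$ in the letters $1,2$, define a branch $h_w$ of $F^{-|w|}$ near $T$ by $h_\emptyset=\mathrm{id}$ and $h_{wb}(z_0)=h_w(z_b)$. Put $z_w=h_w(z_0)$ and $T_w=h_w(T)$. Then $T_{wb}$ meets $T_w$. By induction, $F\circ h_{bw}=h_w$, and distinct words of the same length give distinct points $z_w$.

\emph{Step 2: many branches converge.} Given $l$, take a bounded Jordan domain $D\supset T$ containing no critical value of $F^l$. Given also $l'$, we forbid two kinds of words:
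\begin{enumerate}[(i)]
\item words $bw$ such that $h_w$ extends to $D$ but $h_{bw}$ does not;
\item words $w$ with $|w|\ge l'$ such that $h_w$ extends to $D$ and $\diam T_w>2^{-|w|/4}$.
\end{enumerate}
For words of a given length, the domains $h_w(D)$ are disjoint, and all of them lie in a fixed bounded set. In (i), $h_w(D)$ contains a critical value of $F$. So there are at most $2\deg F$ such words of each length, and none of length at most $l$. By Koebe's theorem and comparison of areas, there are at most $C(D)2^{j/2}$ words of kind (ii) and length $j$. Choose first $l$ and then $l'$ so that the numbers $f_j$ of forbidden words of length $j$ satisfy $\sum_j f_j(2/3)^{j-1}\le1/2$.

Let $a_n$ count the words of length $n$ with no forbidden subword. Then $a_{n+1}\ge 2a_n-\sum_j f_ja_{n+1-j}$, so $a_{n+1}\ge\frac32a_n$ by induction. Thus the two-sided subshift $\Sigma$ defined by the forbidden words has positive entropy. Fix an ergodic measure $\nu$ of positive entropy for the shift $\sh$ on $\Sigma$.

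For $\omega\in\Sigma$ write $\omega|n=\omega_1\cdots\omega_n$. Every $h_{\omega|n}$ extends to $D$. The sets $T_{\omega|n}$ converge to a point $x(\omega)$ at the uniform rate $O(2^{-n/4})$. The map $x$ is continuous, and $F\circ x=x\circ\sh$. By Koebe's theorem, $|(F^n)'(z_{\omega|n})|\ge \mathrm{const}\cdot2^{n/4}$. Moreover, $F^j(z_{\omega|n})$ is within $O(2^{-(n-j)/4})$ of $x(\sh^j\omega)$. Birkhoff's theorem gives $\int g\circ x\,d\nu\ge\frac14\log2$ for each continuous $g\ge\log|F'|$. Hence $x_*\nu$ has positive Lyapunov exponent.

This measure is not concentrated at $\beta$. Otherwise $x\equiv\beta$ on the support of $\nu$, and all long words $w$ occurring there would have $z_w$ near $\beta$, where $F$ is injective. Such words would be determined by a suffix of fixed length, contradicting positive entropy.

\emph{Step 3: closing up.} Choose $\omega$, recurrent under $\sh^{-1}$, and a disc $\Delta\not\ni\beta$ centred at $x(\omega)$ on which the inverse branches along $(x(\sh^{-n}\omega))$ exist and shrink. Choose $M$ so that $T_{\omega'|j}\subset\frac12\Delta$ whenever $\omega'\in\Sigma$, $\omega'|M=\omega|M$ and $j\ge M$. Take $n$ large such that $\omega'=\sh^{-n}\omega$ satisfies $\omega'|M=\omega|M$. The branch $h$ of $F^{-n}$ with $h(x(\omega))=x(\omega')$ maps $\Delta$ compactly into itself. Its fixed point $p\ne\beta$ is a repelling periodic point of $P$.

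The continuum $\{x(\omega')\}\cup\bigcup_{j\ge n+M}T_{\omega'|j}$ is mapped into $\Delta$ by $F^n$, so it lies in $h(\Delta)$. Therefore $h(z_{\omega'|M})=z_{\omega'|(n+M)}$. It follows that the continuum $T^*=\bigcup_{j=M}^{n+M}T_{\omega'|j}\subset\Delta$ meets $h(T^*)$. Let $\Gamma$ be the union of
$$H\cup\bigcup_{j=0}^MT_{\omega'|j}\cup\bigcup_{j\ge0}h^j(T^*)\cup\{p\}$$
with a periodic ray landing at $p$. It is closed, connected and unbounded. Its forward orbit is a finite union of images of $\Gamma$. This orbit misses $\beta$ and $S$, because $\beta\notin H$ and $\beta\ne p$. So $\Gamma$ is a barrier.

Since $p\notin H$, the part of $\Gamma$ near $H$ lies in some $P^{-k}(H)$. That set coincides with $H$ near each point of $H$ that is not critical for $P^k$. The last assertion follows.
\end{proof}

\subsection{Prime ends of a Mother Hedgehog}

\begin{lemma}\label{disjoint_lem}
The cluster $Z$ is disjoint from every Mother Hedgehog $H$.
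\end{lemma}

\begin{proof}
Let $\widehat H\supset H$ be a closed Jordan disc on which $P$ is injective. Compactify $\Omega_H=\widehat\C\setminus H$ by its circle of prime ends. Extend $P|_{\widehat H}$ to a homeomorphism of the sphere, and let $\Theta$ be the induced homeomorphism of this circle. Any two extensions are isotopic relative to $\widehat H$, so they give the same $\Theta$. If $x\in H$ is not critical, then $P$ remains injective when $\widehat H$ is slightly enlarged near $x$, so the extension may be taken equal to $P$ near $x$. Thus:
\begin{enumerate}
\item[$(*)$] a sequence in $\Omega_H$ tending to a non-critical point of $H$ converges to a prime end $\zeta$ if and only if its image under $P$ converges to $\Theta\zeta$.
\end{enumerate}
Also, $P$ maps the principal set of $\zeta$ onto that of $\Theta\zeta$.

We claim that $\Theta$ has no periodic point. The set $P^{-1}(H)\setminus H$ lies outside $\widehat H$ and accumulates on $H$ only at critical points. So it accumulates only at prime ends whose principal set is a critical point, and these are not periodic. Suppose that $\Theta^k\zeta=\zeta$. By Schwarz reflection and $(*)$, the map $P^k$, read in a Riemann coordinate of $\Omega_H$, extends to a germ fixing $\zeta$. This germ has positive multiplier and is not the identity. Hence the iterates of some arc in $\Omega_H$, under the germ or its inverse, form an invariant path tending to $\zeta$. These arcs have bounded hyperbolic length, so their Euclidean diameters tend to $0$. The path therefore lands at a fixed point of $P^k$ in $H$, which must be $\alpha$. This contradicts the Snail Lemma \cite[\S16]{Mil}, and the claim is proved.

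Take $\Gamma$ from Lemma~\ref{join_lem}, and let $\gamma$ be the component of $(\Gamma\cup\{\infty\})\setminus H$ containing $\infty$. Its closure meets $H$. The sets $\gamma_n=P^{-n}(\gamma)\subset\Omega_H$ are connected and contain $\infty$. The set $\overline{\gamma_n}\cap H=(P|_H)^{-n}(\overline\gamma\cap H)$ is finite and nonempty, contains no periodic point, and for large $n$ contains no critical point. Fix such an $n$ and put $\gamma^*=\gamma_n\cup\gamma_{n+1}$. By $(*)$, the set $\gamma^*$ accumulates at two prime ends $\eta$ and $\Theta^{-1}\eta$. If $\gamma^*$ accumulates at a prime end, it meets all small crosscuts defining that prime end. The principal set then lies in $\overline{\gamma^*}\cap H$. Consequently, each $\Theta$-orbit contains only finitely many accumulation points of $\gamma^*$.

Suppose now that $Z$ meets $H$. By invariance, some $x\in Z\cap H$ has no critical point in its forward orbit. Choose points $x_j\in U_{r_j}$, with $r_j\to0$, that converge to $x$ and to a prime end $\zeta$. By $(*)$ and the inclusion $P(U_r)\subset U_{Cr}$, every $U_r$ accumulates at all the prime ends $\Theta^k\zeta$, $k\ge0$. Since $\Theta$ has irrational rotation number, this orbit visits each of the two open arcs between $\eta$ and $\Theta^{-1}\eta$ infinitely often. Pick in each arc a point of the orbit at which $\gamma^*$ does not accumulate. For small $r$, the domain $U_r$ misses $\gamma^*$ and $H$. So the two points can be joined by an arc in $\Omega_H\setminus\gamma^*$. This arc separates $\eta$ from $\Theta^{-1}\eta$, contradicting the connectedness of $\gamma^*$.
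\end{proof}

\subsection{Triviality of the cluster}

We need two published results.
\begin{itemize}
\item The hull of a non-degenerate invariant continuum in $J(P)$ contains an invariant parabolic domain, or a fixed point at which no fixed ray lands (\cite[Theorem~7.5.2]{BFMOT}, in the form stated in \cite[Theorem~3.13]{BOST}).
\item Bounded attracting and parabolic Fatou components of a polynomial are Jordan domains \cite{RY}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{cluster_thm}]
Suppose that $Z\ne\{\beta\}$. Its hull $X$ is a forward invariant continuum in $K(P)$. The first result above leaves three cases.

\emph{$X$ contains a repelling or parabolic fixed point $p$ at which no fixed ray lands.} Then $p\ne\beta$, and $p$ together with a cycle of rays landing there is a barrier. So $X\setminus\{p\}$ lies in one of the sectors between these rays. But near $p$ the map $P$ moves every sector to a different one, a contradiction.

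\emph{$X$ meets an invariant attracting or parabolic domain $O$.} Then $\partial O\subset Z$, and $P|_{\overline O}$ is conjugate to a Blaschke product on $\overline\D$ of degree at least two. Choose two periodic points of $\partial O\setminus\{\beta\}$ that are repelling for both maps. Join them by a crosscut of $O$ whose two ends are invariant under the local inverses of the return maps, and add a periodic ray at each endpoint. The orbit of this curve accumulates on $J(P)$ only at periodic points, so the curve is a barrier. It has points of $\partial O$ strictly on both sides, a contradiction.

\emph{$X$ contains an irrationally indifferent fixed point.} Then $Z$ contains this point or the boundary of its Siegel disc. In either case $Z$ meets its Mother Hedgehog, contradicting Lemma~\ref{disjoint_lem}.
\end{proof}

\section{Nice neighbourhoods and their pullbacks}\label{nest_sec}

In the rest of the paper we assume only that $Z=\{\beta\}$. We first build neighbourhoods of $S$ whose boundaries never return to them. Enlarging a disc by the pullbacks that meet it is a familiar way to obtain such \emph{nice} sets; compare \cite{RL}.

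\subsection{Local dynamics at $\beta$}

We measure closeness to $\beta$ by
$$\tau(z)=-\frac{\log|z-\beta|}{\log|P'(\beta)|}\qquad\text{or}\qquad\tau(z)=\frac1{m|b||z-\beta|^m},$$
according as $\beta$ is repelling, or parabolic with $P(z)=z+b(z-\beta)^{m+1}+\cdots$ and $b\neq0$. Fix a small round disc $\cN$ about $\beta$, and let $e(z)\le\infty$ be the first time $n\ge0$ with $P^n(z)\notin\cN$. With $a=1/\log d$, put
$$W=\{\psi(\exp(-d^{-t-iy})):\ t\ge t_0,\ |y|\le a\}.$$
By Lindel\"of's theorem this sector tends to $\beta$ as $t\to\infty$. We take $t_0$ so large that $W\subset\cN$ and $t+iy$ is a conformal coordinate on $W$. In it, $P$ is the translation by $-1$. We record three standard facts.
\begin{enumerate}[(L1)]
\item On $\{e<\infty\}$ we have $e(z)\to\infty$ if and only if $z\to\beta$. In that limit, $\tau=e+O(1)$ in the repelling case, and $\tau/e\to1$ in the parabolic case. On $W$, $e=t+O(1)$.
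\item On $W$, the gradient of $\tau$ in the coordinates $(t,y)$ is bounded.
\item In the parabolic case, $e=\infty$ on a small sector about an attracting direction.
\end{enumerate}
These follow from the logarithm of the Koenigs coordinate, or from the Fatou coordinates, in which $P$ is a translation. For (L2), note that such a coordinate has periodic derivative with respect to $t+iy$.

Fix $r$ so small that $U_r\subset\cN$, and that $S_r$ misses $\cN$ and the forward orbit of $W$. Write $E=E(r)$. Then $E\cap W=\emptyset$, and $e<\infty$ on $E$.

\begin{lemma}\label{osc_lem}
The oscillation of $e$ on the components of $E$ is uniformly bounded.
\end{lemma}

\begin{proof}
By (L1), there is $M$ such that $M\le e(z)<\infty$ implies $z\in D_r$. Let $L$ be a component of $E$ and $n=\min_Le$. Then $P^n(L)$ is a connected subset of $E$ that is not contained in $\cN$. As $U_r\subset\cN$, it misses $D_r$. Hence $e<n+M$ on $L$.
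\end{proof}

\subsection{The nest}

For large $n$, take the union of the disc $\{\tau>n\}$ with all components of $E$ that meet it, and fill in the holes. The result is a simply connected domain $N(n)$ with $\partial N(n)\cap E=\emptyset$. By (L1) and Lemma~\ref{osc_lem}, in the repelling case it lies in $\{\tau>n-\Lambda/2\}$ for a constant $\Lambda\ge1$. In the parabolic case it lies in $\{\tau>3n/4\}$.

Let $q\ge1$ be an integer, to be chosen in Proposition~\ref{energy_prop}. \emph{Until then, all constants are independent of $q$.} Fix a large $n_0$ and define
$$s_i=2^{\max(i-q,0)},\qquad n_{i+1}=n_i+\delta_i,\qquad
\delta_i=\begin{cases}\Lambda s_i&\text{if $\beta$ is repelling,}\\ n_i&\text{if $\beta$ is parabolic.}\end{cases}$$
Then $s_i\le\delta_i$, and the domains $N_i=N(n_i)$ satisfy
\begin{equation}\label{nest_eq}
N_{i+1}\subset\{\tau>n_i+\delta_i/2\}\subset\{\tau>n_i\}\subset N_i.
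\end{equation}
Let $V_i$ be the union of the components of $P^{-1}(N_i)$ that meet $S$, and put $E_i=\bigcup_{n\ge0}P^{-n}(V_i)$. Since $n_0$ is large, $\overline{V_0}\subset S_r$. Hence $E_i\subset E$, and
\begin{equation}\label{nice_eq}
P^n(\partial V_i)\cap\overline{V_0}=\emptyset\qquad(n\ge1,\ i\ge0).
\end{equation}

A \emph{pullback of $V_i$ of order $n$} is a component of $P^{-n}(V_i)$. It is simply connected. By \eqref{nice_eq}, the closure of a pullback of positive order meets no $\partial V_j$, and two pullbacks of $V_i$ are nested or disjoint. So each component $L$ of $E_i$ is a pullback of $V_i$, and its order $n$ is the first entry time of all its points into $V_i$. The sets $L,P(L),\dots,P^n(L)$ are pairwise disjoint.

\subsection{Pullbacks of bounded degree}

The first entry map to $V_{i+1}$ need not extend over $V_i$ with bounded degree. The next lemma is our substitute.

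\begin{lemma}\label{degree_lem}
There is a domain $N_*$, independent of $q$, with $N_1\subset N_*\Subset N_0$ and the following property. Let $L'\subset L$ be components of $E_{i+1}$ and $E_i$. Then there are a simply connected domain $G$ with $L'\subset G\subset L$, and an iterate $F$ of $P$ mapping $G$ properly onto some $N_j$ with degree at most $8^{d-1}$, such that:
\begin{enumerate}[(a)]
\item either $j=i$ and $F(L')\subset N_{i+1}$, or $j=0$ and $F(L')\subset N_*$;
\item $F(G\cap E_{i+1})\subset N_{j+1}\cup E$.
\end{enumerate}
All images of $G$ before the last lie in $E$.
\end{lemma}

\begin{proof}
Call the components of $V_0\cap P^{-1}(E_0)$ \emph{return domains}. They are pullbacks of $V_0$ of positive order, compactly contained in $V_0$. For each critical point $c$ that enters $V_0$ at a positive time, let $y_c$ be its position at the first such time. Let $Y$ be the union of $V_1$ and the finitely many return domains that contain some $y_c$. Then $Y\Subset V_0$ and $\partial Y\cap E_1=\emptyset$. Choose a domain $N_*$ with $P(Y)\subset N_*\Subset N_0$.

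Let $x\in L'$, and let $n$ be the order of $L$. If $P^n(x)\in V_{i+1}$, then $P^n(L')\subset V_{i+1}$. In this case $G=L$, $F=P^{n+1}$ and $j=i$ have the required properties.

Otherwise $x$ enters $V_{i+1}\subset Y$ after time $n$. Let $k>n$ be the first time after $n$ with $P^k(x)\in Y$. Let $G$ be the pullback of $V_0$ of order $k$ containing $x$, and put $G_l=P^l(G)$, $F=P^{k+1}$ and $j=0$. By \eqref{nice_eq}, $G_n\subset V_i$, so $G\subset L$. For the same reason $G_l\cap V_{i+1}=\emptyset$ for $l<k$. Hence $P^k(G\cap E_{i+1})\subset E_1$, which gives (b). The order of $L'$ is at least $k$, so $P^k(L')$ is a connected subset of $E_1$ meeting $Y$. It therefore lies in $Y$. This gives $L'\subset G$ and (a).

It remains to bound the degree. Suppose that a critical point $c$ lies in $G_l$ with $n\le l<k$. Let $l'>l$ be the first time at which $G_{l'}$ meets $V_0$, and so lies in it. Then $P^{l'-l}(c)=y_c$. If $l'<k$, then $G_{l'}$ lies in a return domain containing $y_c$, contradicting the choice of $k$. So $l'=k$, and $l$ is determined by $c$. Since $G_0,\dots,G_{n-1}$ are disjoint, each critical point lies in at most three of $G_0,\dots,G_k$. The product of the local degrees at the finite critical points is at most $2^{d-1}$, and the bound follows.
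\end{proof}

\section{Opening up the fixed ray}\label{stretch_sec}

We now widen the half-strip $W$ into a cone by successive doublings. Bounds on the capacities of the nest show that the next doubling affects little Dirichlet energy, and this in turn preserves the bounds. The use of annuli to prove convergence of a degenerating deformation is familiar from pinching; compare \cite{BH,CT}.

\subsection{The conformal structures}

For $q\le k\le\infty$, define a conformal structure $\mu_k$ as follows. On $W\cap(N_i\setminus N_{i+1})$ it is given by the metric
$$dt^2+s_{\min(i,k)}^2\,dy^2,$$
and on $W\setminus N_0$ it is standard. At points whose orbit enters $W$, pull it back by the first entry map. Elsewhere it is standard. Thus $\mu_q$ is the standard structure, and $P$ preserves $\mu_k$ outside $W$, in particular on $E$.

The preimage near $\beta$ of a point of $W\cap N_i$ lies in $W$, and its other preimages lie in $V_i$. Therefore:
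\begin{enumerate}
\item[(M)] $\mu_{k+1}=\mu_k$ outside $E_{k+1}\cup(W\cap N_{k+1})$, and the identity is $2$-quasiconformal from $\mu_k$ to $\mu_{k+1}$.
\end{enumerate}

For finite $k$, let $\cD_k(u;X)$ be the Dirichlet integral of $u$ over $X$ with respect to $\mu_k$, and write $\cD=\cD_q$. For domains $X\Subset Y$, let $\capa_k(X,Y)$ be the infimum of $\cD_k(u;Y)$ over $u\in W^{1,2}_0(Y)$ with $u=1$ on $X$. Our test functions are
$$u_i=\min\{1,\ 2\max(\tau-n_i,0)/\delta_i\},$$
and a Lipschitz function $u_*$, compactly supported in $N_0$, that equals $1$ on the $\varepsilon$-neighbourhood of $N_*$ for some $\varepsilon>0$.

\begin{lemma}\label{test_lem}
There is a constant $C_0$ such that the following hold for all finite $k\ge q$.
\begin{enumerate}[(a)]
\item If $u$ is $u_*$ or some $u_i$, then $\cD(u;\C)+\cD_k(u;W)\le C_0$.
\item For $i\le k$, the open arcs in $N_i\setminus(N_{i+1}\cup E)$ joining $\partial N_i$ to $\partial N_{i+1}$ form a family of $\mu_k$-modulus at least $1/C_0$.
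\end{enumerate}
\end{lemma}

\begin{proof}
(a) A direct computation gives $\cD(u_i;\C)=O(1)$. By (L1), $t$ ranges over an interval of length $O(\delta_i)$ on $W\cap(N_i\setminus N_{i+1})$. By (L2), the gradient of $u_i$ there is $O(1/\delta_i)$, and by \eqref{nest_eq} it vanishes on the rest of $W$. So $\cD_k(u_i;W)=O(s_i/\delta_i)=O(1)$. For $u_*$, note that $\mu_k$ is standard on $W\setminus N_1$.

(b) In the repelling case, each line $y=\mathrm{const}$ in $W$ contains such an arc. These arcs have length $O(\delta_i)=O(s_i)$ and total width $2as_i$. In the parabolic case, use radial segments in the sector of (L3). This sector misses $E$ and carries the standard structure, and the segments lie in $\{3n_i/4\le\tau\le2n_i\}$.
\end{proof}

\subsection{Decay of energy}

Call a finite $k\ge q$ \emph{controlled} if $\capa_k(N_*,N_0)\le2C_0$ and $\capa_k(N_{i+1},N_i)\le2C_0$ for all $i$. By Lemma~\ref{test_lem}(a), $q$ is controlled.

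\begin{lemma}\label{decay_lem}
There are constants $C_1$ and $\theta<1$ such that, for every controlled $k$, the following hold with respect to $\mu_k$.
\begin{enumerate}[(a)]
\item For all $i$, the hyperbolic diameter of $N_{i+1}$ in $N_i$ is at most $C_1$. The same holds for each component of $E_{i+1}$ in the component of $E_i$ containing it.
\item For $i\le k$, every square integrable holomorphic $1$-form $\omega$ on $E_i$ satisfies $\int_{E_{i+1}}|\omega|^2\le\theta\int_{E_i}|\omega|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with $\mu_k$ throughout, and write $\D_\rho=\{|z|<\rho\}$. By Gr\"otzsch's extremal problem, a connected subset of $\D$ of bounded capacity has bounded hyperbolic diameter. This applies to $N_{i+1}$ in $N_i$ and to $N_*$ in $N_0$.

Let $x\in L'\subset G\subset L$ and $F:G\to N_j$ be as in Lemma~\ref{degree_lem}. The map $F$ is holomorphic. Uniformize $(G,x)$ and $(N_j,F(x))$ by $(\D,0)$. Then $F$ becomes a Blaschke product of bounded degree, and $F(L')\cup N_{j+1}\subset\D_{\rho_0}$ for a constant $\rho_0<1$. Put $\rho_1=(1+\rho_0)/2$. The set $F^{-1}(\D_{\rho_1})$ is covered by hyperbolic discs of bounded radius about the zeros of $F$. So its component containing $0$ lies in $\D_{\rho_2}$, for a constant $\rho_2<1$. This component contains $L'$, and (a) follows from the Schwarz lemma.

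Now let $i\le k$. Every arc of Lemma~\ref{test_lem}(b) at level $j$ crosses the annulus $\D_{\rho_1}\setminus\D_{\rho_0}$. Hence $\D_{\rho_1}\setminus(N_{j+1}\cup E)$ has area at least $(\rho_1-\rho_0)^2/C_0$. Since $|F'|$ is bounded on $\D_{\rho_2}$, Lemma~\ref{degree_lem}(b) shows that $\D_{\rho_2}\setminus E_{i+1}$ has area bounded below, in the coordinate on $G$.

Next identify $L$ with $\D$ by an arbitrary conformal map. For $x\in E_{i+1}\cap\D_{1/2}$, let $h_x:(\D,0)\to(G,x)$ be the uniformization above. By Koebe's theorem, $h_x(\D_{\rho_2})\setminus E_{i+1}$ occupies a definite fraction of a disc about $x$ of radius comparable to $|h_x'(0)|$. By the Schwarz lemma, it lies in $\D_{\rho_3}$ for a constant $\rho_3<1$. Vitali's covering lemma gives
$$\area(E_{i+1}\cap\D_{1/2})\le C\area(\D_{\rho_3}\setminus E_{i+1}).$$
So the area on the right is bounded below. As the identification was arbitrary, $L\setminus E_{i+1}$ has definite hyperbolic area in every hyperbolic disc of $L$ of a fixed radius $R$.

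Luecking's inequality \cite{Lue} now gives $\int_L|\omega|^2\le C'\int_{L\setminus E_{i+1}}|\omega|^2$. We recall the proof, to see that $C'$ is uniform. Cover $L$ by discs $\Delta$ of radius $R$ whose concentric discs $\Delta^+$ of radius $R+1$ have bounded overlap. For a large constant $A$, the discs with $\int_{\Delta^+}|\omega|^2>A\int_\Delta|\omega|^2$ carry at most half of the integral. On each of the others, a normal family argument bounds $\int_\Delta|\omega|^2$ by a constant times $\int_{\Delta\setminus E_{i+1}}|\omega|^2$. Summing over $\Delta$ and then over $L$ proves (b).
\end{proof}

By Gr\"otzsch's inequality, nested domains as in (a) shrink exponentially. Taking $k=q$, we see that the Euclidean diameters of the components of $E_l$ tend to $0$ as $l\to\infty$, uniformly in the component and in $q$.

For a Lipschitz function $u$, let $u^{l,k}$ be the minimizer of $\cD_k(\,\cdot\,;E_l)$ in $u+W_0^{1,2}(E_l)$, extended by $u$ outside $E_l$. It is $\mu_k$-harmonic on $E_l$, and it equals $u$ on each component on which $u$ is constant.

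\begin{proposition}\label{energy_prop}
If $q$ is large, then every finite $k\ge q$ is controlled. Moreover, $\sup_k\cD_k(u^{l,k};E_l)<\infty$ for every $l$ and every Lipschitz $u$.
\end{proposition}

\begin{proof}
Suppose that $k\ge\max(l,q)$ is controlled. Use $u^{l,k}$ as a competitor for $u^{l,k+1}$. By (M), and by Lemma~\ref{decay_lem}(b) applied to $\partial u^{l,k}$ at the levels $l,\dots,k$,
\begin{equation}\label{step_eq}
\begin{aligned}
\cD_{k+1}(u^{l,k+1};E_l)&\le\cD_k(u^{l,k};E_l)+\cD_k(u^{l,k};E_{k+1})\\
&\le(1+\theta^{k+1-l})\,\cD_k(u^{l,k};E_l).
\end{aligned}
\end{equation}

Fix $l$, independent of $q$, such that the components of $E_l$ have diameter less than $\varepsilon$. Then fix $q\ge l$ with $\prod_{k\ge q}(1+\theta^{k+1-l})\le2$. Assume that $q,\dots,k-1$ are controlled, and let $u$ be $u_*$ or some $u_i$. The structure $\mu_k$ is standard outside $E_l\cup W$. By \eqref{step_eq} and Lemma~\ref{test_lem}(a),
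$$\cD_k(u^{l,k};\C)\le2\cD(u;\C)+\cD_k(u;W)\le2C_0.$$
No component of $E_l$ meets any $\partial N_i$, and $u_*=1$ on the components that meet $N_*$. So $u^{l,k}$ is still admissible for the corresponding capacity, and $k$ is controlled. This proves the first assertion by induction. The second follows from \eqref{step_eq}, now applied with arbitrary $l$.
\end{proof}

\subsection{Convergence}

Fix $q$ as in Proposition~\ref{energy_prop}. The structures $\mu_k$ are standard outside a fixed disc. For finite $k$, let $\phi_k(z)=z+O(1/z)$ be the quasiconformal map that straightens $\mu_k$.

\begin{theorem}\label{convergence_thm}
The maps $\phi_k$ converge uniformly to a homeomorphism $\phi$ of $\widehat\C$. It is conformal on the interior of $K(P)$. On $\A$ it is locally quasiconformal and straightens $\mu_\infty$. The map $\phi\circ P\circ\phi^{-1}$ is holomorphic outside $\phi(\overline W)$.
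\end{theorem}

\begin{proof}
The sets $\phi_k(E_0\cup N_0)$ lie in a fixed disc. By Lemma~\ref{decay_lem}(b) with $\omega=d\phi_k$, the area of $\phi_k(E_{k+1})$ is exponentially small in $k$. By Lemma~\ref{decay_lem}(a), so is the diameter of $\phi_k(N_{k+1})$. By (M), $\phi_{k+1}\circ\phi_k^{-1}$ is a normalized $2$-quasiconformal map whose dilatation is supported on these two sets. The standard $L^p$ estimate for the Beltrami equation bounds its uniform distance from the identity by a constant times a fixed positive power of their area. So $\phi_k$ converges uniformly to a map $\phi$. As a uniform limit of homeomorphisms of the sphere, $\phi$ is onto and has connected fibres.

Suppose that a fibre $X$ is not a point, and let $x\in X\setminus\{\beta\}$. Take a disc $\Delta$ centred at $x$ so small that the closure of $4\Delta$ misses $\beta$ and does not contain $X$. Let $u$ be a Lipschitz function equal to $1$ on $2\Delta$ and to $0$ outside $3\Delta$. Choose $l\ge q$ such that $N_l$ misses $4\Delta$ and the components of $E_l$ have diameter less than the radius of $\Delta$. Then $u^{l,k}$ equals $1$ on $\Delta$ and $0$ outside $4\Delta$. For $k\ge l$ we have $\mu_k=\mu_l$ on $4\Delta\setminus E_l$. So $\cD_k(u^{l,k};\C)$ is bounded in $k$, by Proposition~\ref{energy_prop}.

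It follows that the annuli $\phi_k(4\Delta\setminus\overline\Delta)$ have moduli bounded below. They are crossed by the continua $\phi_k(X)$, whose diameters tend to $0$. By Teichm\"uller's modulus estimate, $\diam\phi_k(\Delta)\to0$, so $\Delta\subset X$. Thus $X\setminus\{\beta\}$ is open and closed in $\C\setminus\{\beta\}$, which is absurd. Hence $\phi$ is a homeomorphism.

A compact subset of the Fatou set meets only finitely many of the sets $E_k\cup N_k$, so $\mu_k$ is eventually equal to $\mu_\infty$ on it. This gives the assertions about $\phi$ on the Fatou set. Finally, $\phi_k\circ P\circ\phi_k^{-1}$ is holomorphic outside $\phi_k(\overline W)$, and this passes to the limit.
\end{proof}

\section{From polynomials to algebraic correspondences}\label{final_sec}

The map $\phi\circ P\circ\phi^{-1}$ fails to be holomorphic only on $\phi(\overline W)$. We repair it using the parabolic Blaschke product
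$$B(z)=\frac{(d+1)z^d+(d-1)}{(d+1)+(d-1)z^d}.$$

\subsection{The model in the disc}

The next lemma is a version of the model in \cite{Ha}. The invariant lines in its proof are dividing arcs in the sense of \cite{Lo}. Put $W_0=\psi^{-1}(W)$.

\begin{lemma}\label{model_lem}
There are a locally quasiconformal homeomorphism $\fh:\D\to\D$ and a closed disc $\Delta_0\subset\D$ centred at $0$ such that $\fh(z^d)=B(\fh(z))$ outside $W_0\cup\Delta_0$. On $W_0$, the pullback of the standard structure by $\fh$ is at bounded distance from the structure $dt^2+t^2dy^2$.
\end{lemma}

\begin{proof}
Normalize the attracting Fatou coordinate of $B|_\D$ to vanish at the critical point $0$. It has a univalent inverse branch $\xi:\C\setminus(-\infty,0]\to\D$ with $\xi(\zeta+1)=B(\xi(\zeta))$ and $\xi(1)=B(0)$. Let $\Pi$ be the complement in $\C$ of the half-strip $\{\operatorname{Re}\zeta<1/2,\ |\operatorname{Im}\zeta|<1\}$, and put $\cT'=\xi(\Pi)$. Let $\cT$ be the union of $W_0$ and the closed disc centred at $0$ whose boundary passes through the two corners of $W_0$. The sets $\cT$ and $\cT'$ are closed in $\D$ and forward invariant, under $z^d$ and $B$ respectively. The interior of each contains the critical value and meets every orbit.

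Choose a locally bi-Lipschitz homeomorphism $\chi:\cT\to\Pi$ with $\chi(0)=1$ such that
$$\chi(t,y)=te^{i\pi y/a}+t_0+\tfrac12+iy/a$$
on the sides $y=\pm a$ of $W_0$ and wherever $t$ is large. On $W_0$ it pulls the Euclidean metric back to one comparable to $dt^2+t^2dy^2$. The map $\fh_0=\xi\circ\chi$ matches the critical values, and conjugates $z^d$ to $B$ on the two lines $\{y=\pm a,\ t\ge t_0+1\}$.

Let $\cT_1\supset\cT$ and $\cT_1'\supset\cT'$ be the preimages of $\cT$ and $\cT'$. Each has $d$ ends. The two lines above form $\partial\cT\cap\partial\cT_1$ in $\D$, and their images form $\partial\cT'\cap\partial\cT_1'$. Lift $\fh_0$ to the homeomorphism $\fh_1:\cT_1\to\cT_1'$ that satisfies $B(\fh_1(z))=\fh_0(z^d)$ and agrees with $\fh_0$ on these lines. Put $\fh=\fh_0$ on $\cT$, and $\fh=\fh_1$ on $\partial\cT_1$ and far out in the other $d-1$ ends of $\cT_1$. What is left of $\cT_1$, and of $\cT_1'$, is a Jordan domain that is relatively compact in $\D$. We may take its boundary to be piecewise smooth without cusps, and we interpolate quasiconformally there.

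Now $\fh:\cT_1\to\cT_1'$ is a homeomorphism satisfying the conjugacy relation on $\partial\cT_1$. Successive lifts extend it to a homeomorphism of $\D$. The relation can fail only on $W_0$ and on a relatively compact subset of $\D$.
\end{proof}

\subsection{The parabolic rational map}

\begin{proof}[Proof of Theorem~\ref{parabolic_thm}]
By Theorem~\ref{cluster_thm} we have $Z=\{\beta\}$, so Theorem~\ref{convergence_thm} applies. Let $\mu$ be the pullback of the standard structure by $\fh\circ\psi^{-1}:\A\to\D$, and put $X=W\cup\psi(\Delta_0)$. On $W\cap(N_i\setminus N_{i+1})$, the quantities $t$, $n_i$ and $s_i$ are comparable, with constants depending on $q$ but not on $i$. So $\mu$ and $\mu_\infty$ are at bounded distance on $X$. Both are preserved by $P$ outside $X$, and every orbit in $\A$ enters $X$. Hence they are at bounded distance on all of $\A$.

Let $\kappa$ be a quasiconformal map of the sphere that straightens $\phi_*\mu$ on $\phi(\A)$ and has zero dilatation elsewhere. Put $\Phi=\kappa\circ\phi$. Then $\Phi$ is conformal on the interior of $K(P)$, and $\Psi=\Phi\circ\psi\circ\fh^{-1}:\D\to\Phi(\A)$ is conformal. Define
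$$R=\begin{cases}\Phi\circ P\circ\Phi^{-1}&\text{on }\Phi(\widehat\C\setminus\overline X),\\ \Psi\circ B\circ\Psi^{-1}&\text{on }\Phi(\A).\end{cases}$$
The two definitions agree on the overlap, and the second is holomorphic. The first is holomorphic because $\phi\circ P\circ\phi^{-1}$ is holomorphic outside $\phi(\overline X)$ and preserves the dilatation of $\kappa$ there.

Since $\overline X=X\cup\{\beta\}$, the map $R$ is holomorphic outside the point $\Phi(\beta)$. It takes each value at most $d$ times, so this singularity is removable, and $R$ is rational of degree $d$. By continuity, $R\circ\Phi=\Phi\circ P$ on all of $K(P)$.

Every relatively open nonempty subset of $J(P)$ eventually covers $J(P)$. So the iterates of $R$ are not equicontinuous at any point of $\Phi(J(P))$. Therefore $\A(R)=\Phi(\A)$ is a completely invariant, simply connected Fatou component. On it $R$ is conformally conjugate to $B|_\D$, which has no fixed point. By the classification of invariant Fatou components, it is an immediate basin of a parabolic fixed point of multiplier $1$.
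\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of the Main Theorem]
Take $R$ and $\Phi$ from Theorem~\ref{parabolic_thm}. The Main Theorem of \cite{BLLM} applies to every degree $d$ rational map with a basin $\A(R)$ of this kind. It provides a correspondence $\F=J\circ Cov_0^Q$, with $J$ a conformal involution and $Q$ a polynomial of degree $d+1$, that satisfies conditions (1), (2) and (4) of Definition~\ref{mating_def}. It also provides a hybrid conjugacy between $R$ on $\widehat\C\setminus\A(R)$ and the branch $\cK_-\to\cK_-$ of $\F$. A hybrid conjugacy is conformal on the interior, so composing it with $\Phi$ gives condition (3).
\end{proof}

\end{document}
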